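# A short elementary proof of the Saint-Petersburg Birkhoff spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Liao, Rams and Wang computed the Birkhoff spectrum of the Saint-Petersburg potential over the doubling map, using transfer operators for infinite iterated function systems. We derive their theorem, with all its regularity assertions, from one exact product formula, the strong law of large numbers and calculus. We also give one short proof of both their theorems on fast-growing Birkhoff sums.

## 1. Introduction

Let $Tx=2x-\lceil 2x\rceil+1$ be the doubling map of $(0,1]$. The Saint-Petersburg potential is
$$\varphi(x)=2^r\quad\text{for }x\in(2^{-r-1},2^{-r}],\ r\ge0 .$$
Write $S_nf=\sum_{i=0}^{n-1}f\circ T^i$ and $S_n=S_n\varphi$, and let
$$E(\alpha)=\{x\in(0,1]: S_n(x)/n\to\alpha\}.$$
Put $c_j=2^j-1$. For $q>0$, let $t(q)$ be the unique real solution $t$ of
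$$F(t,q):=\sum_{j\ge1}2^{-tj-qc_j}=1 .$$
Throughout, $\dim$ denotes Hausdorff dimension. The main theorem of [KLRW] is the following.

**Theorem A** ([KLRW, Theorem 1.1]). *For every $\alpha\ge1$,*
$$\dim E(\alpha)=D(\alpha):=\inf_{q>0}\{t(q)+q\alpha\}.$$
*The function $D$ is strictly increasing and concave on $[1,\infty)$ and real-analytic on $(1,\infty)$. Moreover $D(1)=0$, and $D(\alpha)\to1$ as $\alpha\to\infty$.*

The introduction of [KLRW] says $t(q)>0$, but the root is negative for $q\ge1$ and must be taken in $\mathbb R$, as it is in their proof. Analyticity necessarily refers to $\alpha>1$, since we shall see that $D'(\alpha)\to\infty$ as $\alpha\downarrow1$.

The other two theorems of that paper concern the sets
$$E^f_\Psi(\beta)=\{x\in(0,1]:S_nf(x)/\Psi(n)\to\beta\}.$$
They are the cases $f=\varphi$ and $f(x)=1/x$ of the next statement.

**Theorem B** (cf. [KLRW, Theorems 1.2 and 1.3]). *Let $f$ be any function on $(0,1]$ with $\varphi(x)\le f(x)\le 1/x$.*

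1. *If $\Psi(n)$ is $n\log n$, or $n^a$ with $a>1$, or $2^{n^\gamma}$ with $0<\gamma<1/2$, then $\dim E^f_\Psi(\beta)=1$ for all $\beta\in[0,\infty]$.*
2. *If $\Psi(n)=2^{n^\gamma}$ with $1/2\le\gamma<1$, then $E^f_\Psi(\beta)$ has dimension $1$ for $\beta\in\{0,\infty\}$ and is empty for $0<\beta<\infty$.*
3. *If $\Psi(n)=2^{n^\gamma}$ with $\gamma\ge1$, then $E^f_\Psi(\beta)$ has dimension $1$ for $\beta=0$ and is empty for $0<\beta\le\infty$.*

### Previous proofs

The only earlier proof of Theorem A that I know is the one in [KLRW]. It first proves a transference lemma, which identifies $E(\alpha)$ with a level set of a quotient of Birkhoff sums for an induced map with infinitely many branches. It then takes three inputs from Hanus, Mauldin and Urbański [HMU]:

- the Ruelle–Perron–Frobenius theorem and its ergodic Gibbs measures;
- the formulas for the derivatives of the pressure;
- the convexity and limiting behaviour of $t(q)$.

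General variational principles for maps with infinitely many branches are proved in [FJLR] and, for quotients of Birkhoff sums, in [IJ]. They are much heavier than what is needed here. Also, the analyticity theorem of [IJ] assumes a bounded range of $\alpha$.

For the full-dimension part of Theorem B, [KLRW] approximates each increment of $\Psi$ by an integer with few binary ones and encodes it by several runs of zeros. The resulting Cantor set is measured through a Hölder map. The potential $1/x$ needs a modified construction with a further sequence of parameters.

### What is new

The contribution is the proofs; the dimension formulas belong to [KLRW].

For Theorem A, the transference lemma and all three inputs from [HMU] are removed. We choose the gaps between successive binary ones independently. This gives the exact formula (3), and both dimension bounds are read off from it. The measure obtained is the Gibbs measure of [KLRW], but no operator, invariance or ergodicity is used. Beyond basic analysis and measure theory, we quote only the strong law of large numbers for independent, identically distributed, integrable variables, and the analytic implicit and inverse function theorems.

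For Theorem B, we put a single run of zeros between consecutive squares and choose its length greedily, carrying the rounding error forward. This removes the approximation lemmas, and the same set works for every $f$. The threshold $\gamma=1/2$ follows from one inequality, (6).

Several ingredients are known. Lemma 1 is Billingsley's [B]. Auxiliary product measures are classical in multifractal analysis; see [CM]. Sparse insertion of large digits is used for continued fractions in [WX] and generalized in [LR]. Lemma 3, and its use with long prescribed runs and periodically prescribed digits, appear for a different potential in [GLS]. Both lemmas are proved below.

## 2. Blocks and Billingsley's lemma

Each $x\in(0,1]$ has a unique binary expansion with infinitely many ones, and $T$ shifts this expansion. Let $I_n(x)$ be the set of points sharing the first $n$ digits of $x$. It is a half-open dyadic interval of length $2^{-n}$.

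Cut the expansion after each $1$:
$$x=[\,0^{n_1-1}1\;\,0^{n_2-1}1\;\cdots],\qquad N_k=n_1+\dots+n_k .$$
Every sequence $(n_i)$ of positive integers is the sequence of *block lengths* of exactly one $x$. We have $\varphi(y)=2^r$ when the expansion of $y$ begins with $0^r1$. So a block of length $j$ contributes $2^{j-1}+\dots+2+1=c_j$ to the Birkhoff sum, and
$$S_{N_k}(x)=c_{n_1}+\dots+c_{n_k}.\tag{1}$$

For a Borel probability measure $\mu$ on $(0,1]$, put
$$d_\mu(x)=\liminf_{n\to\infty}\frac{-\log_2\mu(I_n(x))}{n}.$$

**Lemma 1** (Billingsley). *Let $A\subset(0,1]$ be a Borel set and let $s\ge0$.*

*(a) If $d_\mu\le s$ everywhere on $A$, then $\dim A\le s$.*

*(b) If $\mu(A)=1$ and $d_\mu\ge s$ almost everywhere, then $\dim A\ge s$.*

*Proof.* (a) Let $\varepsilon>0$. At most $2^{n(s+\varepsilon)}$ dyadic intervals of length $2^{-n}$ have mass at least $2^{-n(s+\varepsilon)}$. For every $m$, these intervals with $n\ge m$ cover $A$. The $(s+2\varepsilon)$-th powers of their lengths sum to at most $\sum_{n\ge m}2^{-n\varepsilon}$, which tends to $0$ as $m\to\infty$.

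(b) We may assume $s>0$. Let $0<r<s$. For some $m$, the set
$$A'=\{x\in A:\mu(I_n(x))\le2^{-nr}\text{ for all }n\ge m\}$$
has positive measure. An interval $U$ with $2^{-n-1}<|U|\le2^{-n}$, where $n\ge m$, meets at most two dyadic intervals of length $2^{-n}$. Hence $\mu(U\cap A')\le2^{1+r}|U|^r$. Every cover of $A$ by sufficiently short intervals therefore has $\sum|U|^r\ge2^{-1-r}\mu(A')$, so $\dim A\ge r$. ∎

## 3. Proof of Theorem A

### The weights

The series $F(t,q)$ converges locally uniformly for complex $t,q$ with $\operatorname{Re}q>0$. So it is analytic and may be differentiated term by term. For fixed real $q>0$, it has $\partial_tF<0$ and falls from $\infty$ to $0$ as $t$ runs through $\mathbb R$. Thus $t(q)$ is well defined, and it is real-analytic by the implicit function theorem.

The numbers
$$p_j=2^{-t(q)j-qc_j}\qquad(j\ge1)$$
form a probability vector with finite means $L=\sum jp_j$ and $C=\sum c_jp_j$. Put $a(q)=C/L$.

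**Lemma 2.** *We have $a=-t'$ and $a'<0$, and $a$ maps $(0,\infty)$ onto $(1,\infty)$. The quantity $t(q)+q$ lies in $(0,1)$, tends to $1$ as $q\to0$, and tends to $0$ as $q\to\infty$.*

*Proof.* Differentiating $\sum p_j=1$ once and twice gives
$$Lt'+C=0,\qquad Lt''=(\ln2)\sum_j(jt'+c_j)^2p_j>0.\tag{2}$$
The inequality is strict because $t'+1$ and $2t'+3$ cannot both vanish. So $a=-t'$ and $a'<0$.

Next, $t(q)+q$ is the value of $s$ at which the decreasing function
$$s\mapsto\sum_j2^{-sj-q(c_j-j)}$$
equals $1$. Since $c_1=1$ and $c_j>j$ for $j\ge2$, this sum exceeds $1$ at $s=0$ and is less than $1$ at $s=1$. For fixed $s\in(0,1)$, it tends to $\sum_j2^{-sj}>1$ as $q\to0$, and to $2^{-s}<1$ as $q\to\infty$. This proves the assertions about $t(q)+q$.

The bounded function $t(q)+q$ has monotone derivative $1-a(q)$, so $a(q)\to1$ as $q\to\infty$. As $q\to0$, we have $p_j\to2^{-j}$ for each $j$. Since $\sum c_j2^{-j}=\infty$, it follows that $C\to\infty$. Jensen's inequality gives $2^L\le C+1$, and therefore $a(q)\ge C/\log_2(C+1)\to\infty$. ∎

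### The dimension formula

Let $\mu_q$ be the law of the point whose block lengths are independent with distribution $(p_j)$. The interval $I_{N_k}(x)$ consists exactly of the points with the same first $k$ blocks as $x$. By (1), for every $x$ and every $k$,
$$\mu_q(I_{N_k}(x))=p_{n_1}\cdots p_{n_k}=2^{-t(q)N_k-qS_{N_k}(x)}.\tag{3}$$

*Upper bound.* If $x\in E(\alpha)$, then (3) gives $d_{\mu_q}(x)\le t(q)+q\alpha$. This holds for every $q>0$, so Lemma 1(a) gives $\dim E(\alpha)\le D(\alpha)$. Lemma 2 gives $D(1)=0$, which settles the case $\alpha=1$.

*Lower bound.* Let $\alpha>1$, and let $q=q(\alpha)$ be the solution of $a(q)=\alpha$. By (1) and the strong law of large numbers, $\mu_q$-almost surely
$$N_k/k\to L,\qquad S_{N_k}/k\to C.$$
Hence $N_{k+1}/N_k\to1$ and $S_{N_k}/N_k\to\alpha$. Any nonnegative nondecreasing sequence $(u_n)$ satisfies
$$\frac{u_{N_k}}{N_{k+1}}\le\frac{u_n}{n}\le\frac{u_{N_{k+1}}}{N_k}\qquad(N_k\le n\le N_{k+1}).$$
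Taking $u_n=S_n(x)$ shows that $\mu_q(E(\alpha))=1$. Taking $u_n=-\log_2\mu_q(I_n(x))$ and using (3) shows that $d_{\mu_q}=t(q)+q\alpha$ almost everywhere. By Lemma 1(b), $\dim E(\alpha)\ge t(q)+q\alpha\ge D(\alpha)$. Thus
$$\dim E(\alpha)=D(\alpha)=t(q(\alpha))+\alpha\,q(\alpha).\tag{4}$$

### The shape of the spectrum

As an infimum of affine functions, $D$ is concave. By Lemma 2 and the inverse function theorem, $q(\alpha)$ is real-analytic on $(1,\infty)$ and decreases from $\infty$ to $0$. By (4), $D$ is real-analytic there. Since $t'(q(\alpha))=-\alpha$, we get
$$D'(\alpha)=q(\alpha)>0.$$
Together with $D\ge0=D(1)$, this shows that $D$ is strictly increasing on $[1,\infty)$. Finally, (4) gives $t(q(\alpha))\le D(\alpha)\le1$, and $t(q(\alpha))\to1$ as $\alpha\to\infty$ by Lemma 2. Theorem A is proved. ∎

## 4. Proof of Theorem B

This section is independent of Section 3. We have $\varphi\le f\le2\varphi$, and every $\Psi$ in the theorem is increasing with $\Psi(n)/n\to\infty$. We call $f(T^{i-1}x)$ the *term at position $i$*. We write $u\sim v$ when $u/v\to1$.

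**Lemma 3.** *Prescribe the binary digits at a set $J$ of positions of upper density at most $\delta$, with infinitely many of the prescribed digits equal to $1$. The set of points having these digits has dimension at least $1-\delta$.*

*Proof.* Choose the remaining digits by independent fair coin tosses. The resulting measure $\mu$ is carried by the set, and at each point of the set $-\log_2\mu(I_n(x))=n-\#(J\cap[1,n])$. Apply Lemma 1(b). ∎

### Full dimension for $\beta=0$

Prescribe a $1$ at every multiple of $m$. Then every term is at most $2^m$, so $S_nf=o(\Psi(n))$. By Lemma 3 the dimension is at least $1-1/m$, for every $m$.

### Full dimension for $\beta=\infty$ in cases 1 and 2

For each $k\ge2$, prescribe the word $0^{\lfloor2^k/k\rfloor}1$ starting at position $2^k$. The prescribed positions have density zero. For $2^k\le n<2^{k+1}$,
$$\log_2S_nf\ge\lfloor2^k/k\rfloor\ge\frac{n}{2\log_2n}-1.$$
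Since $\log\Psi(n)=o(n/\log n)$, we get $S_nf/\Psi(n)\to\infty$. Lemma 3 gives dimension $1$.

### Full dimension for $0<\beta<\infty$ in case 1

Each function in case 1 satisfies
$$\Psi((k+1)^2)\sim\Psi(k^2).\tag{5}$$
For $2^{n^\gamma}$, this holds because $(k+1)^{2\gamma}-k^{2\gamma}\to0$ when $\gamma<1/2$.

*Greedy choice of lengths.* Put $A_0=B_0=0$ and $A_k=\beta\Psi(k^2)+k$ for $k\ge1$. Then $A_{k-1}\sim A_k\sim\beta\Psi(k^2)$. Recursively, let $j_k\ge1$ be the largest integer such that
$$B_k:=B_{k-1}+c_{j_k}\le A_k.$$
It exists because $A_k\ge A_{k-1}+1\ge B_{k-1}+c_1$. Since $c_{j+1}=2c_j+1$, maximality gives
$$2B_k+1>A_k+B_{k-1}.$$
Dividing by $A_k$, we see that $\ell=\liminf B_k/A_k\in[0,1]$ satisfies $2\ell\ge1+\ell$. Hence $B_k\sim A_k$. Also $j_k\le\log_2(A_k+1)=o(k)$, because $A_k/A_{k-1}\to1$.

*The set.* Fix $m$, and choose $k_0$ such that $j_k\le k$ for all $k\ge k_0$. For each such $k$, prescribe the word
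$$W_k=1\,0^{j_k-1}1^{j_k}$$
starting at position $k^2$. It has length $2j_k$, so it ends before position $(k+1)^2$. Prescribe also a $1$ at every multiple of $m$ not covered by these words. Since $\sum_{i\le k}2j_i=o(k^2)$, Lemma 3 shows that the resulting set has dimension at least $1-1/m$.

*The sums.* Let $x$ lie in this set. At a zero of $W_k$, the shifted point $y$ begins with $0^r1^{j_k}$, where $1\le r<j_k$. Thus $y\ge2^{-r}(1-2^{-j_k})$, and
$$2^r\le f(y)\le\frac1y\le2^r+\frac{2^r}{2^{j_k}-1}\le2^r+1.$$
Over the zeros of $W_k$, the numbers $2^r$ add up to $c_{j_k}-1$.

At every other position $i$, one of the digits at $i,\dots,i+m-1$ is a $1$; here we use that each $W_k$ begins with a $1$. So the term at $i$ is at most $2^m$. Therefore
$$S_{k^2}f(x)=B_{k-1}+O(k^2)\sim\beta\Psi(k^2).$$
By (5) and the monotonicity of $S_nf$ and $\Psi$, it follows that $S_nf(x)\sim\beta\Psi(n)$. Letting $m\to\infty$ gives $\dim E^f_\Psi(\beta)=1$.

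### Emptiness in case 2

Let $M_n$ be the largest of the first $n$ terms. For every $x$ and $1\le k<n$,
$$S_nf-S_{n-k}f\le2^{k+1}+4M_n.\tag{6}$$
To see this, consider the values $\varphi(T^{i-1}x)$ for $n-k<i\le n$. If the block containing position $i$ ends by position $n$, the value is at most $2^{n-i}$. These values total less than $2^k$. The remaining positions lie in a single block, along which the values halve, so their values total at most $2M_n$. Now $f\le2\varphi$ gives (6).

Suppose that $S_nf(x)\sim\beta\Psi(n)$ with $0<\beta<\infty$. Since $\gamma<1$, we have $\Psi(n-1)\sim\Psi(n)$. So the $n$-th term is $o(\Psi(n))$. As $\Psi$ increases to infinity, also $M_n=o(\Psi(n))$.

Take $n=4k^2$ and let $k\to\infty$. Since $\gamma\ge1/2$, we have $\Psi(n)\ge2^{2k}$, so the right side of (6) is $o(\Psi(n))$. Hence $\Psi(n-k)\sim\Psi(n)$. But
$$\log_2\frac{\Psi(n)}{\Psi(n-k)}=n^\gamma-(n-k)^\gamma\ge\gamma kn^{\gamma-1}\ge\frac{k}{2\sqrt n}=\frac14,$$
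a contradiction.

### Emptiness in case 3

Each of the first $k$ blocks has length at most $N_k-k+1$. By (1), for every $x$,
$$\frac{S_{N_k}f(x)}{\Psi(N_k)}\le\frac{2k\,2^{N_k-k+1}}{2^{N_k}}=4k\,2^{-k}\to0.$$
So the only possible limit is $\beta=0$. Theorem B is proved. ∎
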